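\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Waldschmidt constant of a subscheme and very general points]{The Waldschmidt constant of an arbitrary subscheme together with very general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be any proper closed subscheme of $\PP^n_\CC$, $n\geq 3$. We show that the Waldschmidt constant of the union of $W$ and $r$ very general points is the algebraic number predicted by counting conditions, provided that this number exceeds the degree of the equations of $W$ by an absolute constant. The hypothesis is optimal up to the value of the constant. It follows that every real number field of degree $n$ is generated by the Waldschmidt constant of a subscheme of $\PP^n$.
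\end{abstract}

\maketitle

\section{Introduction}

This paper proves an equality of Nagata type for schemes of which only a part is in general position, the other part being arbitrary. The underlying interpolation problem is the following: \emph{given a subscheme $Z\subset\PP^n$, how fast does the least degree of a form vanishing $m$ times along $Z$ grow with $m$?}

We work over $\CC$. Let $\alpha_m(Z)$ be the least $d$ such that $H^0(\PP^n,\cI_Z^m(d))\neq0$. The Waldschmidt constant of $Z$ is
$$\widehat\alpha(Z)=\lim_{m\to\infty}\frac{\alpha_m(Z)}{m}.$$
When $Z$ is finite or smooth, $\alpha_m(Z)$ is the initial degree of the $m$-th symbolic power of the ideal of $Z$.

There is a natural prediction for this number. Let $W\subsetneq\PP^n$ be a closed subscheme, and let $\sigma$ be an integer such that $\cI_W(\sigma)$ is globally generated. On the blow-up of $W$, let $H$ be the hyperplane class and $E$ the exceptional divisor, and put
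$$P_W(t)=(tH-E)^n.$$
This polynomial is strictly increasing for $t\geq\sigma$. In that range, the forms of degree $tm$ in $\cI_W^m$ make up a space of dimension about $P_W(t)m^n/n!$. A point of multiplicity $m$ imposes about $m^n/n!$ conditions. So, after adding $r$ points to $W$, one expects the Waldschmidt constant to be a root of $P_W(t)=r$. Our main result confirms this.

\begin{theorem}\label{main}
Let $n\geq3$, and let $W\subsetneq\PP^n$ be a closed subscheme such that $\cI_W(\sigma)$ is globally generated. Let $r\geq P_W(\sigma+5000)$ be an integer, and let $\tau>\sigma$ be defined by $P_W(\tau)=r$. If $Z$ is the union of $W$ and $r$ very general points, then $\alpha_m(Z)\geq m\tau$ for all $m\geq1$, and
$$\widehat\alpha(Z)=\tau.$$
\end{theorem}

The scheme $W$ may be singular, non-reduced and of any dimension. The constant $5000$ depends neither on $W$ nor on $n$, and we have not tried to optimize it. The count can fail as soon as $\tau<\sigma$ (Example~\ref{sharp}).

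For a finite set $X$ one has $P_X(t)=t^n-|X|$, which gives the following.

\begin{corollary}\label{finite}
Let $n\geq3$, and let $X\subset\PP^n$ be any finite set that is cut out, as a scheme, by forms of degree $\sigma$. Enlarge $X$ by very general points to a set $Z$ with $|Z|\geq(\sigma+5000)^n$. Then $\widehat\alpha(Z)=\sqrt[n]{|Z|}$.
\end{corollary}

Subschemes of positive dimension give other algebraic numbers. For example, $P_W(t)=t^n-q(nt-n+1)$ for $q$ pairwise disjoint lines in any position. In fact no real number field is excluded.

\begin{corollary}\label{fields}
Let $K\subset\RR$ be a number field of degree $n\geq3$. Then $K=\QQ(\widehat\alpha(Z))$ for some subscheme $Z\subset\PP^n$.
\end{corollary}

Earlier results lie at two extremes. For arbitrary finite sets there are inequalities. H\`a and Sivakumar \cite{HS26} proved the conjectures of Chudnovsky and Demailly, that is, $\widehat\alpha(X)\geq(\alpha_m(X)+n-1)/(m+n-1)$. For very general points there are equalities. Nagata \cite{Nag59} and Iarrobino \cite{Iar97} predicted the value $\sqrt[n]{r}$, and Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska \cite{DHST14} made an analogous prediction for very general linear subspaces. In 2026, OpenAI proved Nagata's conjecture \cite{OAI26a} and showed that an ample line bundle has maximal Seshadri constant at sufficiently many very general points \cite{OAI26b,OAI26c}. Expositions and refinements are due to Tevelev \cite{Tev26}, Bruce \cite{Bru26} and Ito \cite{Ito26}. In particular, the case $W=\emptyset$, $r\gg0$ of Theorem~\ref{main} is known.

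The theorem of \cite{OAI26c} is the closest to ours. It concerns one fixed ample line bundle, and its threshold depends on that bundle. Here the relevant class is $\tau H-E$. It is usually not proportional to a rational class, it changes with $r$, and its direction approaches the boundary of the ample cone as $r$ grows.

Our result falls short of the central open problems in the subject. It does not determine the individual numbers $\alpha_m(Z)$, and it says nothing about the Segre--Harbourne--Gimigliano--Hirschowitz Conjecture. The proof also needs $n\geq3$.

The proof replaces the linear system, without loss of volume, by a direct sum of spaces of polynomials whose Newton polytopes are simplices with real sides. If the sides of such a simplex are suitable and its volume is an integer $k$, then exactly $k$ points account for it. This step adapts the main idea of \cite{OAI26a}, in which an elliptic curve is degenerated to produce a shear with a free real parameter. We use it in a form close to \cite{Bru26}, and apply it slice by slice, as Buse and Hind \cite{BH11} do for symplectic ellipsoids.

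The simplices come from a Horace argument \cite{Hir85} along divisors with real weights. Placing simplices at the crossings of these divisors is an algebraic version of Opshtein's singular polarizations \cite{Ops13}. The difficulty is that the resulting volumes need not be integers, although their sum is. The new ingredient is a simplex that we call a \emph{bridge}. It meets two different surfaces, and the volumes that it takes from them can be chosen independently. A chain of bridges passes all the fractional parts to one simplex, where they cancel.

Section~2 shows how to pass from simplices to points. Section~3 contains the Horace argument and the estimate on surfaces. In Section~4, we construct the bridges and prove Theorem~\ref{main} and Corollary~\ref{fields}.

\subsection*{Role of AI in this work}
This paper was written by an AI system. Its proofs have not been refereed or formally verified.

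\section{Reduction from simplices to points}

For positive real numbers $a_1,\dots,a_n$, let
$$\Delta(a_1,\dots,a_n)=\Big\{u\in\RR^n_{\geq0}\ \Big|\ \sum u_i/a_i\leq1\Big\}.$$
We call the $a_i$ the \emph{sides} of this simplex, and $\prod a_i$ its \emph{volume}. For a bounded set $P\subset\RR^n$, let $V(P)$ be the span of the Laurent monomials with exponent in $P\cap\ZZ^n$.

A \emph{frame} $\phi$ on a complex manifold is a system of local coordinates centered at a point. Together with $\Delta=\Delta(a_1,\dots,a_n)$, it defines the monomial valuation $v_{\phi,\Delta}$ that gives weight $1/a_i$ to the $i$-th coordinate. We say that this valuation has \emph{shape} $\Delta$. It depends only on a finite jet of $\phi$.

\begin{definition}
Let $s\geq0$, and let $V$ be a finite-dimensional space of holomorphic sections of a line bundle. We say that $V$ is \emph{$s$-bounded by $\Delta_1,\dots,\Delta_N$} if there are frames $\phi_j$ such that
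$$\min_j v_{\phi_j,\Delta_j}(F)\leq s\quad\text{for all }0\neq F\in V.$$
We write $\Delta\succeq(\Delta_1,\dots,\Delta_N)$ if $V(s\Delta)$ is $s$-bounded by $\Delta_1,\dots,\Delta_N$ for every $s\geq0$.
\end{definition}

The condition says that the truncated Taylor map $V\to\bigoplus_jV(s\Delta_j)$ is injective, so it amounts to the non-vanishing of a minor. Hence it passes to subspaces and is invariant under local changes of coordinates. On a connected manifold, the frames may be chosen with distinct centers in any given open set, and on a variety general frames will do. Finally, suppose that spaces $V_\eps$ have bases that converge locally uniformly to a basis of $V_0$. If the \emph{limit} $V_0$ is $s$-bounded, then so is $V_\eps$ for small $\eps$. We use these facts freely.

\begin{lemma}\label{subst}
Suppose that $V$ is $s$-bounded by $\Delta_1,\dots,\Delta_N$ and that $\Delta_j\succeq(\Delta_{jk})_k$ for each $j$. Then $V$ is $s$-bounded by the collection of all the $\Delta_{jk}$.
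\end{lemma}

\begin{proof}
Choose a basis $F_i$ of $V$ adapted to the filtration by $v=\min_jv_{\phi_j,\Delta_j}$. Near the center of $\phi_j$, trivialize the bundle and replace each coordinate $z$ by $\eps^{1/a}z$, where $a$ is its side and $\eps>0$. As $\eps\to0$, the $N$-tuples of functions given by $\eps^{-v(F_i)}F_i$ converge to the initial forms of the $F_i$. These are linearly independent, and they lie in $\bigoplus_jV(s\Delta_j)$. This direct sum is a space of functions on $N$ disjoint copies of $\CC^n$, and it is $s$-bounded by the $\Delta_{jk}$.
\end{proof}

The next lemma provides a free parameter. Fix positive integers $\ell_0,\ell_1$ and put
$$\theta=\frac{\ell_1}{\ell_0+\ell_1},\qquad Q_\eps(x)=\big(x^2-4\eps^{\ell_0}\big)\big((x-1)^2-4\eps^{\ell_1}\big).$$
For $x$ near $2$ and small $\eps\neq0$, let $\eta$ be the square root of $Q_\eps$ that is close to $x(x-1)$. It is not a rational function of $x$. For real $D\geq0$, set
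$$R_\eps(D)=\{f+g\eta\mid f,g\in\CC[x],\ \deg f\leq D,\ \deg g\leq D-2\}.$$

\begin{lemma}\label{limit}
The limit of $R_\eps(D)$ as $\eps\to0$ consists of rational functions. Each nonzero one has order at $x=0$ in the interval $[-\theta D,(2-\theta)D]$.
\end{lemma}

\begin{proof}
The limit is obtained by saturating with respect to $\eps$. Its nonzero elements are therefore the leading coefficients in $\eps$ of the nonzero series $\varphi=f+g\eta$, where the coefficients of $f$ and $g$ are now power series in $\eps$.

Put $\varphi'=f-g\eta$. Let $o,o'$ be the orders of $\varphi,\varphi'$ in $\eps$, and let $\psi,\psi'$ be their leading coefficients. The binomial expansion of $\eta$ shows that $\psi$ and $\psi'$ are rational functions, regular outside $\{0,1,\infty\}$, with a pole of order at most $D$ at $\infty$. We claim that
\begin{equation}\label{node}
-\ord_i\psi\ \leq\ \frac{o-o'}{\ell_i}\ \leq\ \ord_i\psi'\qquad(i=0,1).
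\end{equation}

By symmetry, it is enough to treat $i=0$. In $\CC((x))[[\eps]]$, let
$$\xi=\frac x2\Big(1+\sqrt{1-4\eps^{\ell_0}/x^2}\Big),\qquad \xi'=x-\xi=\eps^{\ell_0}/\xi.$$
Then $\xi\equiv x \pmod\eps$, and $\eta=(\xi-\xi')U$ with $U\in\CC[[x,\eps]]$. Thus $\varphi$ is a power series in $\xi,\xi',\eps$, and $\varphi'$ is obtained from it by exchanging $\xi$ and $\xi'$. That is,
$$\varphi=\sum_{k\in\ZZ}c_k(\eps)\xi^k,\qquad \varphi'=\sum_{k\in\ZZ}c_k(\eps)\eps^{k\ell_0}\xi^{-k}.$$
For $k=\ord_0\psi$ we have $\ord c_k=o$, so $o'\leq o+k\ell_0$. For $k=-\ord_0\psi'$ we have $o\leq\ord c_k=o'-k\ell_0$. This proves \eqref{node}.

Since $\ord_0\psi'+\ord_1\psi'\leq D$, the right-hand inequalities give $(o-o')(1/\ell_0+1/\ell_1)\leq D$. The left-hand ones then give $\ord_0\psi\geq-\theta D$ and $\ord_1\psi\geq-(1-\theta)D$. Finally, $\ord_0\psi\leq D-\ord_1\psi\leq(2-\theta)D$.
\end{proof}

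\begin{theorem}\label{reshape}
Let $c>0$ and $a_1,a_2\geq4c$. Then
$$\Delta(a_1,a_2,a_3,\dots,a_n)\succeq\Delta(a_1a_2/c,\,c,\,a_3,\dots,a_n).$$
\end{theorem}

\begin{proof}
Fix $s$. For a closed triangle $T\subset\RR^2$, put
$$V_T=\bigoplus_\gamma z^\gamma V(\kappa_\gamma T),\qquad \kappa_\gamma=s-\sum_{i\geq3}\gamma_i/a_i.$$
Here $V(\kappa T)$ is taken in variables $x,y$, and $z^\gamma$ runs over the monomials in $z_3,\dots,z_n$ with $\kappa_\gamma\geq0$. Write $T\to T'$ if every simplex that $s$-bounds $V_{T'}$ also $s$-bounds $V_T$. We must show that $\Delta(a_1,a_2)\to\Delta(a_1a_2/c,c)$. We use three moves. Each comes from substitutions in $x,y$ that do not depend on $\gamma$, so limits may be computed in each summand separately.

\smallskip
\emph{(a) $T\to gT$ for $g\in GL_2(\ZZ)$.} This is a monomial change of coordinates.

\smallskip
\emph{(b) If $T$ has horizontal width $w$ and Euclidean area $wh/2$, then $T\to\Delta(w,h)$.} After the substitution $y\mapsto e^{\eps y}$, the span of $N$ distinct powers of $y$ converges to the space of polynomials of degree less than $N$. Let $N_i$ be the number of lattice points of $\kappa T$ with first coordinate $i$. Applying this substitution to $y$ and then to $x$ turns $V(\kappa T)$ into the span of the monomials $x^ky^j$ with $j\geq0$ and $0\leq k<\#\{i\mid N_i>j\}$. The vertical chords of $\kappa T$ of length at least $j$ lie over an interval of length $w(\kappa-j/h)$. Hence $k/w+j/h\leq\kappa$.

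\smallskip
\emph{(c) If $w\geq2h$ and $0<\theta<1$, then $\Delta(w,h)\to T_\theta$, where $T_\theta$ has vertices}
$$(-\theta w,0),\qquad((2-\theta)w,0),\qquad(0,h/2).$$
As $V_{T_{\theta'}}\subseteq V_{T_\theta}$ for $\theta'$ close to $\theta$, we may assume that $\theta=\ell_1/(\ell_0+\ell_1)$ is rational. Give $x$ degree $1$ and $y$ degree $\rho=w/h\geq2$. Then $V(\kappa\Delta(w,h))$ consists of the polynomials of degree at most $\kappa w$. These are the sums
$$\sum_j\big(y^2-Q_\eps(x)\big)^j\big(f_j(x)+g_j(x)y\big),\qquad \deg f_j\leq D_j,\quad\deg g_j\leq D_j-\rho,$$
where $D_j=w(\kappa-2j/h)$. Substitute $y\mapsto\sqrt{Q_\eps(x)+\delta y}$ and let $\delta\to0$. The limit is contained in $\bigoplus_jy^jR_\eps(D_j)$. Next let $\eps\to0$. Finally, substitute $x\mapsto\delta x$ and let $\delta\to0$, which replaces each space of rational functions by the span of its lowest terms at $0$. By Lemma~\ref{limit}, the result is spanned by monomials $x^iy^j$ with $-\theta D_j\leq i\leq(2-\theta)D_j$. These lie in $V(\kappa T_\theta)$.

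\smallskip
Now assume that $a_1\geq a_2$, and put $w=2a_1$ and $h=a_2/2$. The map $(i,j)\mapsto(2i+j,i)$, followed by (b), gives $\Delta(a_1,a_2)\to\Delta(w,h)$. Put $w'=a_1a_2/c$, so that $w'\geq2w$. Since $h/2<w$, there is an integer $N$ such that
$$\theta=\frac{Nh/2-(w'-2w)}{w}\in(0,1).$$
The shear $(i,j)\mapsto(i-Nj,j)$ fixes the base of $T_\theta$ and moves its apex to the abscissa $-\theta w-(w'-2w)$. The sheared triangle has width $w'$, and all the moves preserve area. So (c), (a) and (b) give $\Delta(w,h)\to\Delta(w',c)$.
\end{proof}

\begin{corollary}\label{points}
Suppose that each side of $\Delta$ is either equal to $1$ or at least $4$, and that the volume of $\Delta$ is an integer $k$. Then $\Delta\succeq(\Delta_1,\dots,\Delta_k)$, where each $\Delta_i=\Delta(1,\dots,1)$.
\end{corollary}

\begin{proof}
The relation $\succeq$ is transitive by Lemma~\ref{subst}. Applying Theorem~\ref{reshape} repeatedly with $c=1$, we reduce to $\Delta=\Delta(k,1,\dots,1)$. Let $F=\sum_\beta f_\beta(x)y^\beta\in V(s\Delta)$ have multiplicity greater than $s$ at $k$ distinct points of the $x$-axis. Then $f_\beta$ has order greater than $s-|\beta|$ at each of them, while $\deg f_\beta\leq k(s-|\beta|)$. Hence $F=0$.
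\end{proof}

\section{Restriction to divisors and the estimate on surfaces}

From now on, $Y$ is a smooth connected projective variety of positive dimension. We are given line bundles $H$ and $M$, written additively, such that
\begin{equation}\label{setup}
H\text{ is big},\qquad H\text{ and }M-2H\text{ are globally generated}.
\end{equation}
Suppose that $\dim Y\geq2$. By Bertini's theorems, a general member of $|eH|$, $e\geq1$, or of $|M|$ is smooth and connected, and it again satisfies \eqref{setup}. Fix a real number $t>0$ and put
$$L=tH+M,\qquad V_s(Y)=H^0\big(Y,\lfloor st\rfloor H+\lfloor s\rfloor M\big).$$

\begin{definition}
Monomial valuations $v_1,\dots,v_N$ on $Y$ \emph{bound $L$} if $\min_jv_j(F)\leq s$ for all $s\geq0$ and all $0\neq F\in V_s(Y)$.
\end{definition}

It is enough to check this for rational $s$, so it is a countable intersection of open conditions on the frames. Multiplying by sections of $H$ and $M$, we get the same inequality for nonzero sections of $pH+qM$ whenever $p\leq st$ and $q\leq s$. On a curve, valuations of shapes $\Delta(\ell_j)$ at distinct points bound $L$ if $\sum\ell_j=\deg L$.

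Suppose that a subvariety is defined by some of the coordinates of a frame. The \emph{trace} of $v_{\phi,\Delta}$ on it is the monomial valuation given by the remaining coordinates and their sides.

\begin{lemma}\label{horace}
Let $\dim Y\geq2$. Let $D^0\in|eH|$ and $D^1\in|M|$ be distinct smooth connected divisors, with equations $f^0$ and $f^1$. Put $t_0=t/e$ and $t_1=1$. Suppose that monomial valuations $v_j$ satisfy the following conditions.
\begin{enumerate}
\item $t_0v_j(f^0)+t_1v_j(f^1)=1$ for every $j$.
\item For $i=0,1$, the valuations centered on $D^i$ have $f^i$ as a coordinate, and their traces bound $L|_{D^i}$.
\end{enumerate}
Then the $v_j$ bound $L$.
\end{lemma}

\begin{proof}
Let $0\neq F\in V_s(Y)$, put $s'=\min_i(\ord_{D^i}F)/t_i$, and let $i$ attain this minimum. The section
$$F'=F\big/(f^0)^{\lceil s't_0\rceil}(f^1)^{\lceil s't_1\rceil}$$
does not vanish identically on $D^i$. It is a section of $pH+qM$ with $p\leq(s-s')t$ and $q\leq s-s'$. In particular, $s'\leq s$. Restriction to $D^i$ can only increase the value of a section, so (2) gives an index $j$ with $v_j(F')\leq s-s'$. By (1),
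$$v_j(F)\leq s+v_j(f^0)+v_j(f^1).$$
Thus $\min_jv_j(F)\leq s+C$, where $C$ is independent of $s$ and $F$. Applying this to $F^k$ and letting $k\to\infty$ removes $C$.
\end{proof}

\begin{theorem}\label{surface}
Let $S$ be a surface satisfying \eqref{setup}, and suppose that $b=t/32\geq4$. Choose $u\in[1,2]$ and $\ell_1,\dots,\ell_k\in[b,b+1]$, where $k\leq3$. Put
\begin{gather*}
x_0=(b+u)^2/u,\qquad x_i=b\ell_i\quad(1\leq i\leq k),\\
\mu=L\cdot M-(b+u),\qquad \nu=32\,L\cdot H-(1+b/u)-\textstyle\sum_i\ell_i.
\end{gather*}
Then $\mu,\nu\geq4$, every $x_i$ lies in $[b^2/2,2b^2]$, and
\begin{equation}\label{area}
\mu+b\nu+x_0+\dots+x_k=L^2.
\end{equation}
Moreover, for any $c_0,\dots,c_k\in(0,b/8]$, the class $L$ is bounded by valuations of shapes
$$\Delta(1,\mu),\qquad\Delta(b,\nu),\qquad\Delta(x_i/c_i,c_i)\quad(0\leq i\leq k)$$
with very general frames.
\end{theorem}

\begin{proof}
The bounds on the $x_i$ are immediate, and those on $\mu,\nu$ follow from $L\cdot M\geq2L\cdot H\geq64b$. Identity \eqref{area} follows from $x_0=(b+u)+b(1+b/u)$ and $L=32bH+M$.

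Take general curves $D^0\in|32H|$ and $D^1\in|M|$, so that $t_0=b$. Choose the following valuations, with distinct centers.
\begin{itemize}
\item One of shape $\Delta(b+u,1+b/u)$ at a point of $D^0\cap D^1$, with coordinates $(f^0,f^1)$.
\item One of each of the shapes $\Delta(b,\nu),\Delta(b,\ell_1),\dots,\Delta(b,\ell_k)$ on $D^0\setminus D^1$, with first coordinate $f^0$.
\item One of shape $\Delta(1,\mu)$ on $D^1\setminus D^0$, with first coordinate $f^1$.
\end{itemize}
They satisfy condition (1) of Lemma~\ref{horace}. For the first one, this is the identity $b/(b+u)+1/(1+b/u)=1$. The sides of their traces on $D^i$ add up to $L\cdot D^i$, which gives condition (2). So they bound $L$.

The simplices $\Delta(b+u,1+b/u)$ and $\Delta(b,\ell_i)$ have volumes $x_0$ and $x_i$, and their sides are at least $b/2$. By Theorem~\ref{reshape} and Lemma~\ref{subst}, for each $s$ we may replace them by the $\Delta(x_i/c_i,c_i)$. Very general frames work for all rational $s$ at once.
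\end{proof}

\section{Bridges and the Waldschmidt constant}

We now join the estimates on different surfaces. This gives a result on an arbitrary variety, from which Theorem~\ref{main} will follow.

\begin{theorem}\label{general}
Let $Y$ have dimension $n\geq3$ and satisfy \eqref{setup}. Suppose that $t\geq4224$ and that $r=L^n$ is an integer. Then, for $r$ very general points of $Y$ and every $s\geq0$, each nonzero element of $V_s(Y)$ has multiplicity at most $s$ at one of the points.
\end{theorem}

\begin{proof}
By Lemma~\ref{subst} and Corollary~\ref{points}, it suffices to bound $L$ by valuations whose shapes have integer volumes with sum $r$, and whose sides are all equal to $1$ or at least $4$.

Put $b=t/32\geq132$, $t_0=t/2=16b$ and $t_1=1$. For $1\leq l\leq n-2$, take general divisors $D_l^0\in|2H|$ and $D_l^1\in|M|$, with equations $f_l^0$ and $f_l^1$. Their union has simple normal crossings, and any at most $n-1$ of them meet in a smooth connected variety. For a word $w\in\{0,1\}^{n-2}$, let
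$$S_w=\bigcap_lD_l^{w_l},\qquad \pi_w=\prod_lt_{w_l}\geq1.$$
Each $S_w$ is a surface satisfying \eqref{setup}. Since $L\equiv t_0D_l^0+t_1D_l^1$ for every $l$,
\begin{equation}\label{total}
\sum_w\pi_w\,(L^2\cdot S_w)=L^n=r.
\end{equation}
We shall apply Theorem~\ref{surface} to each $S_w$. We write $\mu_w,\nu_w$ for the resulting numbers $\mu,\nu$, and we call the numbers $x_i$ the \emph{areas} on $S_w$.

\smallskip
\emph{Step 1: the valuations.} For each $w$, take two valuations centered on $S_w$ and on none of the other divisors. Their first $n-2$ coordinates are the $f_l^{w_l}$, with sides $t_{w_l}$. Their last two sides are $(1,\mu_w)$ and $(b,\nu_w)$ respectively, so their volumes are $\pi_w\mu_w$ and $\pi_wb\nu_w$.

The remaining valuations are the \emph{bridges}. Let $w$ and $w'$ differ only in position $l$, with $w_l=0$ and $w'_l=1$. Let $x$ be an area on $S_w$ and $x'$ an area on $S_{w'}$. Put
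$$c=\Big(\frac{t_0}{x'}+\frac1x\Big)^{-1},\qquad T^0=\frac{x'}c,\qquad T^1=\frac xc,$$
so that
\begin{equation}\label{bridge}
t_0/T^0+t_1/T^1=1.
\end{equation}
Since $x,x'\in[b^2/2,2b^2]$, we have
$$4\leq\frac b{33}\leq\frac{b^2}{32b+2}\leq c\leq\frac b8,\qquad T^0,T^1\geq4b>c.$$
The bridge joining $x$ to $x'$ is centered at a point of the curve $S_w\cap S_{w'}$ that lies on no further divisor. Its coordinates are
\begin{itemize}
\item the $f_k^{w_k}$ for $k\neq l$, with sides $t_{w_k}$;
\item $f_l^0$ and $f_l^1$, with sides $T^0$ and $T^1$;
\item one more coordinate $g$, with side $c$.
\end{itemize}
Its traces on $S_w$ and $S_{w'}$ have shapes $\Delta(x/c,c)$ and $\Delta(x'/c,c)$. By \eqref{bridge}, $T^0T^1c=t_0x+x'$, so its volume is $\pi_wx+\pi_{w'}x'$.

Every area will be used by exactly one bridge. Then \eqref{area} and \eqref{total} show that the volumes of all our valuations add up to $r$. All their sides are equal to $1$ or at least $4$.

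\smallskip
\emph{Step 2: making the volumes integers.} The parameters $u$ and $\ell_i$ of Theorem~\ref{surface} range over closed intervals of length $1$. Each choice below is possible because the volume in question is an affine function of the parameter, with slope at least $1$ in absolute value.

First, on each $S_w$, choose $u$ so that $\pi_w\mu_w$ is an integer. This fixes the area $x_0$ on $S_w$. Let $w^*$ be $w$ with its first letter changed. Introduce an area $b\ell$ on $S_{w^*}$, join it to $x_0$ by a bridge, and choose $\ell$ so that this bridge has integer volume.

Next, list the words as $w(1),\dots,w(N)$ in such a way that consecutive words differ in one position (a Gray code). For $j=1,\dots,N-1$ in turn, introduce areas $b\ell$ on $S_{w(j)}$ and $b\ell'$ on $S_{w(j+1)}$, and join them by a bridge. Choose $\ell$ so that $\pi_{w(j)}b\nu_{w(j)}$ is an integer, and then choose $\ell'$ so that the bridge has integer volume. No later choice affects $\nu_{w(j)}$.

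Each surface has received at most three parameters $\ell$, as Theorem~\ref{surface} requires. All the volumes other than $\pi_{w(N)}b\nu_{w(N)}$ are integers by construction. This last one is an integer because the total is $r$.

\smallskip
\emph{Step 3: general position.} The shapes are now fixed, and they depend only on intersection numbers. The divisors, the centers and the relevant jets of the unspecified coordinates are parametrized by an irreducible variety. We claim that, at a very general point of this variety, the traces on every $S_w$ bound $L|_{S_w}$.

By semicontinuity, this is a countable set of open conditions, so it suffices to treat one word $w$. Fix the divisors $D_l^{w_l}$. By Theorem~\ref{surface}, we need only see that the traces on $S_w$ become general valuations of their shapes as the other data vary. This is clear for the two valuations that are not bridges.

The trace of a bridge has coordinates $(f_l^{1-w_l},g)$, and $g$ has the smaller side. Such a valuation does not change when the first coordinate is replaced by any other that forms a frame with $g$. As the jet of $g$ is free, it remains to consider the centers. For each $l$, at most four of them lie on the curve $D_l^{1-w_l}\cap S_w$, and these curves vary independently.

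Since $H$ maps $S_w$ onto a surface, $|2H|$ and $|M|$ cut out on $S_w$ linear systems of some dimension $\delta\geq5$. A general member of such a system is reduced and irreducible, so $k\leq4$ general points on it impose independent conditions on the system. The family of members with $k$ marked points has dimension $\delta+k$, and its general fiber over $S_w^k$ has dimension $\delta-k$. Hence it dominates $S_w^k$, and the claim follows.

\smallskip
\emph{Step 4: descending induction.} Let $Y'=D_1^{w_1}\cap\dots\cap D_{l-1}^{w_{l-1}}$, and consider the traces on $Y'$ of the valuations centered on $Y'$. We show, by descending induction on $l$, that they bound $L|_{Y'}$. For $l=n-1$ this is Step~3.

For $l\leq n-2$, apply Lemma~\ref{horace} to the divisors $D_l^0\cap Y'$ and $D_l^1\cap Y'$. Condition (2) is the induction hypothesis. As for condition (1), a valuation centered on both divisors is a bridge in position $l$, and it satisfies \eqref{bridge}. Any other valuation is centered on exactly one divisor $D_l^i$, and it gives $f_l^i$ the weight $1/t_i$. So the lemma applies. The case $l=1$ says that our valuations bound $L$ on $Y$.
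\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y$ be a resolution of the blow-up of $W$, and denote the pullbacks of $H$ and $E$ by the same letters. The bundle $\sigma H-E$ is globally generated, so $M=(\sigma+2)H-E$ satisfies \eqref{setup}. Put $t=\tau-\sigma-2\geq4998$. Then $L=\tau H-E$ and $L^n=r$. Choose $r$ points as in Theorem~\ref{general}.

Suppose that $0\neq F\in H^0(\cI_Z^m(d))$ with $d<m\tau$. Let $G$ be a product of $r$ linear forms, one through each point. For large $k$, the form $F^kG$ has degree at most $km\tau$ and lies in $\cI_W^{km}$. After multiplication by a power of a linear form, it gives a nonzero element of $V_{km}(Y)$ with multiplicity greater than $km$ at every point. This contradicts Theorem~\ref{general}. Hence $\alpha_m(Z)\geq m\tau$.

Conversely, let $\tau'>\tau$ be rational. The class $\tau'H-E$ is nef, so for sufficiently divisible $m$,
$$h^0\big(Y,m(\tau'H-E)\big)=P_W(\tau')\frac{m^n}{n!}+O(m^{n-1}).$$
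Since $P_W(\tau')>r$, this exceeds $r\binom{m+n-1}{n}$ for large $m$. We obtain a nonzero form of degree $m\tau'$ that lies in the integral closure of $\cI_Z^m$. By the Brian\c{c}on--Skoda theorem, this integral closure is contained in $\cI_Z^{m-n+1}$. Therefore $\widehat\alpha(Z)\leq\tau'$, and the theorem follows.
\end{proof}

\begin{example}\label{sharp}
Let $W$ consist of $\sigma$ points on the $x$-axis, and suppose that $\tau=(\sigma+r)^{1/n}<\sigma$. Consider $F=\sum f_\beta(x)y^\beta$ of degree at most $m\tau$. Multiplicity $m$ along $W$ imposes at most $\min\{\sigma(m-|\beta|),\,m\tau+1\}$ conditions on each $f_\beta$ with $|\beta|<m$. The total is at most $(\sigma-\gamma)m^n/n!+O(m^{n-1})$ for some $\gamma>0$. Thus $\widehat\alpha(Z)\leq(\tau^n-\gamma)^{1/n}<\tau$, wherever the other $r$ points lie.
\end{example}

The last proof uses the known realization of log-concave sequences as mixed volumes of simplices; see \cite{Huh12}.

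\begin{proof}[Proof of Corollary~\ref{fields}]
Let $k_1\geq\dots\geq k_n$ be positive integers. Let $W$ be defined by the homogenizations in degree $\sigma=k_1$ of $1,x_1^{k_1},\dots,x_n^{k_n}$. By row reduction, $j$ general linear combinations of these monomials can be brought to the form
$$x_i^{k_i}+\sum_{l>j}c_{il}x_l^{k_l}+c_i\qquad(1\leq i\leq j).$$
The leading forms are a regular sequence, so these equations define an affine scheme of degree $k_1\cdots k_j$. As $|\sigma H-E|$ has no base points, this degree equals $(\sigma H-E)^j\cdot H^{n-j}$. Hence
$$P_W(\sigma+z)=\sum_{j=0}^n\binom njk_1\cdots k_j\,z^{n-j}.$$

The primitive elements of $K$ are dense in $K\otimes_\QQ\RR$. Choose one, $\vartheta$, that is small and positive and whose other conjugates are close to $-1$. Write its minimal polynomial as $\sum_j\binom nje_jz^{n-j}$, with $e_0=1$. Then $e_n<0$. The polynomial is close to $z(z+1)^{n-1}$, so for $1\leq j<n$ the rational number $\kappa_j=e_j/e_{j-1}$ is close to $(n-j)/(n-j+1)$. In particular, $\kappa_1>\dots>\kappa_{n-1}>0$. Put $\kappa_n=\kappa_{n-1}$.

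Let $N$ be a large and sufficiently divisible integer. Take $k_j=N\kappa_j$ and $r=N^n(\kappa_1\cdots\kappa_n-e_n)$. Then $P_W(\sigma+N\vartheta)=r$ and $N\vartheta\geq5000$. Theorem~\ref{main} gives $\widehat\alpha(Z)=\sigma+N\vartheta$, which generates $K$.
\end{proof}

\end{document}
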